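\documentclass[oneside,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Large time-periodic solutions on $\mathbb S^3$]{A shorter proof of existence of large time-periodic solutions to the cubic conformal wave equation on $\mathbb{S}^{3}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ficek and Maliborski showed that the spherically symmetric cubic conformal wave equation on $\mathbb R\times\mathbb S^3$ has three time-periodic solutions of frequency $23/8$ near three explicit trigonometric polynomials. We give a simpler proof, with slightly smaller error bounds. The analysis of the inverse linear operator is reduced to one partial fraction identity and two short estimates. What remains is a finite list of inequalities between rational numbers. We take these from the original computer run, which we have not repeated. In an appendix we prove, without a computer, that the equation has infinitely many smooth solutions with this period and these symmetries.
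\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The model}

A spherically symmetric, conformally coupled scalar field on the Einstein cylinder $\mathbb R\times\mathbb S^3$, with defocusing cubic self-interaction, obeys
\[
\partial_t^2w-\partial_x^2w-2\cot x\,\partial_xw+w+w^3=0\,,\qquad x\in(0,\pi)\,.
\]
The field is smooth at the poles when $w$ extends to a smooth function that is even about $x=0$ and $x=\pi$. In the variable $\tau=\Omega t$, solutions of frequency $\Omega$ satisfy
\begin{equation}\label{eq:main}
Lw+w^3=0\,,\qquad w(\tau+2\pi,x)=w(\tau,x)\,,
\end{equation}
where $L=\Omega^2\partial_\tau^2-\partial_x^2-2\cot x\,\partial_x+1$. All solutions in this paper have the symmetries
\begin{equation}\label{eq:sym}
w(\tau,x)=w(-\tau,x)=-w(\tau+\pi,x)=-w(\tau,\pi-x)\,.
\end{equation}
The last of these excludes the non-zero spatially homogeneous solutions.

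\subsection{Main result}

Let $v^{(1)},v^{(2)},v^{(3)}$ be the trigonometric polynomials with rational coefficients supplied with \cite{FM26}. Let $\Vert\cdot\Vert$ be the weighted $\ell^1$ norm of that paper, recalled in Section~\ref{sec:space}.

\begin{theorem}\label{thm:main}
Let $\Omega=23/8$. Equation \eqref{eq:main} has solutions $w^{(1)},w^{(2)},w^{(3)}$ with $\Vert w^{(i)}-v^{(i)}\Vert\le r^{(i)}$, where
\[
r^{(1)}=6.57\times10^{-7}\,,\qquad r^{(2)}=8\times10^{-8}\,,\qquad r^{(3)}=5\times10^{-7}\,.
\]
Moreover, $w^{(i)}\ne\pm w^{(j)}$ whenever $i\ne j$.
\end{theorem}

This contains \cite[Theorem~1]{FM26}, where the radii are $\varepsilon^{(1)}=6.573\ldots\times10^{-7}$, $\varepsilon^{(2)}=8.239\ldots\times10^{-8}$ and $\varepsilon^{(3)}=7.092\ldots\times10^{-7}$.

The theorem concerns three large tables of numbers, so any proof has to compute with them. Ours needs finitely many inequalities between explicit rational numbers, listed as (C1)--(C4) in Section~\ref{sec:checks}. \emph{We take these from the exact-arithmetic run reported in \cite{FM26}. We have not repeated that run, and we do not make it cheaper.} To this extent the proof depends on \cite{FM26}. What we simplify is the analysis that leads from the finite computation to the theorem. This is proved in full, and no lemma of \cite{FM26} is assumed.

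If one does not ask where the solutions lie, the computer can be avoided altogether.

\begin{theorem}\label{thm:hand}
Let $\Omega=(2p+1)/q>0$ be in lowest terms, with $q\ge8$; for instance, $\Omega=23/8$. Then \eqref{eq:main} has a sequence of smooth solutions $w_j$ satisfying \eqref{eq:sym} with $\sup|w_j|\to\infty$.
\end{theorem}

The two proofs are independent. Theorem~\ref{thm:hand} does not imply Theorem~\ref{thm:main}: the solutions it produces have minimal periods smaller than $2\pi$, and we do not claim that their weighted norms are finite.

\subsection{Previous work}

Small periodic solutions with frequencies in Cantor sets were constructed in \cite{CS24,BLS24,Sil24}. Large ones were found numerically in \cite{FM25a}, and three of them were validated in \cite{FM26}, which is the only earlier proof of their existence known to us. The method comes from Arioli and Koch \cite{AK17}, by way of \cite{FM25b}. From \cite{FM26} we keep the function space, the fixed-point map, the data, and the idea of treating a band of nearly resonant modes by monotonicity along lattice translations.

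For Theorem~\ref{thm:hand} we use the dual variational principle of Brezis, Coron and Nirenberg \cite{BCN80}. We work in a symmetry class on which the linear operator has no kernel, as in Coron \cite{Cor83}. Variational results for subcritical powers are known on spheres \cite{Zho87,Kim09} and on $\mathbb R^n$ \cite{MS20}. The cubic power in three space dimensions is critical for this approach. Following the idea of Brezis and Nirenberg \cite{BN83}, we recover compactness from a strict inequality for a test function.

\subsection{Novel aspects}

The authors of \cite{FM26} identify the estimates of $L^{-1}$ as their main difficulty. They use separate monotonicity arguments above, below and along the resonant line (their Lemmas~2--4). The last of these needs a positivity condition $(\ast)$ on an infinite family of cubic polynomials, which is verified in their Appendix~B.

We use the characteristic coordinates of the frequency plane. In them, the quantity to be estimated splits into the three terms of \eqref{eq:key}. Apart from one spatial mode for each temporal mode, all three terms are non-negative and visibly monotone. This gives the three estimates at once, and Bernoulli's inequality settles the exceptional mode. Condition $(\ast)$ is no longer needed. We also derive by hand the exact value of $\Vert L^{-1}\Vert$, which is stated without derivation in \cite{FM26}.

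\subsection{Outline}

Section~\ref{sec:framework} reduces Theorem~\ref{thm:main} to a table of bounds. Section~\ref{sec:estimates} contains the operator estimates, and Section~\ref{sec:verification} combines them with the finite checks. Appendix~\ref{sec:hand} proves Theorem~\ref{thm:hand} and is not needed for the main result.

\section{Framework and strategy of the proof}\label{sec:framework}

Until the appendix, $\Omega=23/8$. We write $\mathbb N=\{0,1,2,\dots\}$.

\subsection{Preliminaries}

For $m,n\in\mathbb N$ put
\begin{align*}
P_{m,n}&=\cos(2m+1)\tau\,\cos(2n+1)x\,,\\
Q_{m,n}&=\sum_{k=0}^nP_{m,k}=\cos(2m+1)\tau\,\frac{\sin(2n+2)x}{2\sin x}\,,
\end{align*}
and $Q_{m,-1}=0$. Since $\sin x\,Lw=(\Omega^2\partial_\tau^2-\partial_x^2)(w\sin x)$, we have
\[
LQ_{m,n}=\alpha(m,n)Q_{m,n}\,,\qquad \alpha(m,n)=4(n+1)^2-\Omega^2(2m+1)^2\,.
\]
The integer $64\alpha(m,n)$ is odd, so $\alpha$ never vanishes. On finite combinations of the $P_{m,n}$ the inverse of $L$ is therefore given by
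\begin{equation}\label{eq:Linv}
L^{-1}P_{m,n}=\frac{Q_{m,n}}{\alpha(m,n)}-\frac{Q_{m,n-1}}{\alpha(m,n-1)}\,.
\end{equation}

\subsection{Functional setting}\label{sec:space}

Let $\rho_\tau=1+10^{-20}$ and $\rho_x=11/10$. For a Fourier series $h=\sum_{j,k\in\mathbb Z}h_{j,k}e^{\mathrm i(j\tau+kx)}$ set
\[
\Vert h\Vert=\sum_{j,k}\rho_\tau^{|j|}\rho_x^{|k|}|h_{j,k}|\,.
\]
The weights are submultiplicative, so $\Vert h_1h_2\Vert\le\Vert h_1\Vert\Vert h_2\Vert$. Let $X$ be the closed real span of the $P_{m,n}$. A product of three elements of $X$ lies in $X$.

The space $X$ is a weighted $\ell^1$ space, with $\Vert P_{m,n}\Vert=\rho_\tau^{2m+1}\rho_x^{2n+1}$. Hence an operator $T$ on $X$ has the norm
\[
\Vert T\Vert=\sup_{m,n\in\mathbb N}[T]_{m,n}\,,\qquad [T]_{m,n}:=\frac{\Vert TP_{m,n}\Vert}{\Vert P_{m,n}\Vert}\,.
\]
Lemma~\ref{lem:norm} below shows that $L^{-1}$ extends to a bounded operator on $X$. Elements of $X$ can be differentiated term by term and are even about both poles. Thus every $w\in X$ with $w+L^{-1}w^3=0$ is a smooth solution of \eqref{eq:main}.

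\subsection{Proof of the main result}

Given $v\in X$ and a bounded operator $A$ on $X$, let
\[
H=I-(I+3L^{-1}v^2)A\,,
\]
where $v^2$ acts by multiplication. Sections~\ref{sec:estimates} and~\ref{sec:verification} establish the following bounds.

\begin{theorem}\label{thm:bounds}
We have $\Vert L^{-1}\Vert<1$. For $v=v^{(i)}$ and $r=r^{(i)}$ there is an operator $A$ such that
\begin{equation}\label{eq:finite}
\Vert v\Vert+r\le b\,,\qquad \Vert v+L^{-1}v^3\Vert\le Y\,,\qquad \Vert A\Vert\le a\,,
\end{equation}
and $\Vert H\Vert\le Z$, with the constants
\[
\begin{array}{c|cccc}
i&b&Y&a&Z\\ \hline
1&4.56&6.2461\times10^{-9}&10.506&0.900001\\
2&22.2&1.0061\times10^{-11}&44.17&0.99416\\
3&22.2&7.001\times10^{-11}&44.28&0.99175
\end{array}
\]
Furthermore,
\begin{equation}\label{eq:separation}
\Vert v^{(i)}\pm v^{(j)}\Vert>r^{(i)}+r^{(j)}\qquad\text{for }i\ne j\,.
\end{equation}
\end{theorem}

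\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $R(z)=3vz^2+z^3$ and consider
\begin{align*}
\mathcal N(h)&=h-(v+Ah)-L^{-1}(v+Ah)^3\\
&=-(v+L^{-1}v^3)+Hh-L^{-1}R(Ah)\,.
\end{align*}
On the ball $\Vert z\Vert\le r$, the map $R$ is bounded by $3br^2$ and has Lipschitz constant at most $6br$. Therefore $\mathcal N$ is a contraction of the closed ball $\Vert h\Vert\le r/a$ into itself, provided that
\[
Z+\frac{aY}{r}+3abr\le1\,,\qquad Z+6abr<1\,.
\]
For $i=1,2,3$, the number $aY/r$ is less than $0.09989$, $0.00556$, $0.00621$, and $3abr$ is less than $0.00010$, $0.00024$, $0.00148$, respectively. So both conditions hold. The fixed point $h$ gives a solution $w=v+Ah$ with $\Vert w-v\Vert\le r$. By \eqref{eq:separation}, no two of these solutions agree up to sign.
\end{proof}

\section{Operator estimates}\label{sec:estimates}

\subsection{Bounds for \texorpdfstring{$L^{-1}$}{the inverse of L}}

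Put $f(m,n)=[L^{-1}]_{m,n}$ and $S_n=\sum_{j=1}^n\rho_x^{-2j}$, so that $S_n\le\min\{n,5\}$. Formula \eqref{eq:Linv} gives
\begin{equation}\label{eq:f}
f(m,n)=\frac1{|\alpha(m,n)|}+S_n\left|\frac1{\alpha(m,n)}-\frac1{\alpha(m,n-1)}\right|\,.
\end{equation}
Introduce the coordinates
\[
d=\Omega\left(m+\tfrac12\right)-n\,,\qquad s=\Omega\left(m+\tfrac12\right)+n\,.
\]
Here $s>0$, and $d$ is an odd multiple of $1/16$, so $d\ne0,1$. We have
\[
\alpha(m,n-1)=-4ds\,,\qquad \alpha(m,n)=-4(d-1)(s+1)\,,
\]
and these two numbers differ by $4(2n+1)$. Let $\theta_0=1$ and $\theta_n=S_n/n$ for $n\ge1$. As averages of a decreasing sequence, the $\theta_n$ decrease, and they lie in $(0,1]$. Since $2n=s-d$, formula \eqref{eq:f} reads $f(m,n)=\Phi_{\theta_n}(d,s)$, where
\begin{equation}\label{eq:Phi}
\Phi_\theta(d,s)=\frac1{4|d-1|(s+1)}+\frac{\theta\,(s-d)(s-d+1)}{8|d(d-1)|\,s(s+1)}\,.
\end{equation}
For $s\ge d$ this is non-decreasing in $\theta$. Now substitute
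\[
(s-d)(s-d+1)=s(s+1)-2ds+d(d-1)\,.
\]
For $d\notin[0,1]$ the result is
\begin{equation}\label{eq:key}
\Phi_\theta(d,s)=\frac{\theta}{8d(d-1)}+\frac{1-\theta\sgn d}{4|d-1|(s+1)}+\frac{\theta}{8s(s+1)}\,.
\end{equation}
For $\theta\in[0,1]$, no term of \eqref{eq:key} increases when $s$ grows or when $d$ moves away from the interval $[0,1]$.

\begin{lemma}\label{lem:mono}
Let $(m,n)\in\mathbb N^2$, $d_-<0$ and $d_+>1$.
\begin{enumerate}
\item[(i)] If $d\le d_-$, then $f(m,n)\le\Phi_1(d_-,\Omega-d_-)$.
\item[(ii)] If $d\ge d_+$, then $f(m,n)\le\Phi_1(d_+,d_+)$.
\item[(iii)] In all cases, $f(m+8,n+23)\le f(m,n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $f(m,n)\le\Phi_1(d,s)$, $s\ge\Omega-d$ and $s\ge d$. So (i) and (ii) follow from \eqref{eq:key}. The translation in (iii) fixes $d$, increases $s$ and decreases $\theta_n$. Hence \eqref{eq:key} also gives (iii) when $d\notin[0,1]$.

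Suppose $0<d<1$. Then $n\ge1$, because $\Omega/2>1$, and $2n<s<2n+1$. The first term of \eqref{eq:Phi} decreases under the translation. The second, multiplied by $8d(1-d)$, equals
\[
\frac{2(2n+1)S_n}{s(s+1)}\in\left(\frac{S_n}{n+1},\frac{S_n}{n}\right).
\]
So it suffices to show that $S_{n+23}/(n+23)\le S_n/(n+1)$. Bernoulli's inequality gives $\rho_x^{2n}-1\ge n/5$, and therefore
\[
\frac{S_{n+23}}{S_n}<\frac1{1-\rho_x^{-2n}}\le1+\frac5n\le\frac{n+23}{n+1}\,.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:norm}
$\Vert L^{-1}\Vert=f(3,9)=0.9298\ldots$
\end{lemma}

\begin{proof}
Let $\nu$ be the smaller of $|\alpha(m,n-1)|$ and $|\alpha(m,n)|$. The larger is at least $4n+2$. If $\nu\ge9$, then \eqref{eq:f} gives
\[
f(m,n)\le\frac{1+S_n}{\nu}+\frac{S_n}{4n+2}\le\frac69+\frac14<0.92\,.
\]
Next, $64\alpha(m,n)=(16(n+1))^2-t^2$ with $t=23(2m+1)$ odd. For $m\ge6$ this gives $64|\alpha|\ge2t-1>64\cdot9$. For $m\le5$ we compare $t=23,69,115,161,207,253$ with the nearby multiples of $16$. We find that $|\alpha|<9$ only at $(0,-1)$, $(0,0)$, $(0,1)$, $(3,9)$ and $(4,12)$. This leaves seven points with $\nu<9$. Rounded to two decimals, the values of \eqref{eq:f} there are
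\[
\begin{array}{c|ccccccc}
(m,n)&(0,0)&(0,1)&(0,2)&(3,9)&(3,10)&(4,12)&(4,13)\\ \hline
f&0.23&0.43&0.18&0.93&0.87&0.86&0.64
\end{array}
\]
The largest is $f(3,9)=\frac{64}{321}\left(1+\frac{4864}{5185}S_9\right)=0.9298\ldots$
\end{proof}

\subsection{Bounds for \texorpdfstring{$H_0$}{H0}}

Here we follow the scheme of \cite[Section~3.3]{FM26}. In the computation, $v^2$ is approximated by a polynomial
\begin{equation}\label{eq:V}
V=\sum_{|j|\le\hat M,\ |k|\le\hat N}c_{j,k}\cos2j\tau\,\cos2kx\,,
\end{equation}
with $c_{j,k}$ even in each index. Put $H_0=-3L^{-1}V$. We have
\begin{equation}\label{eq:VP}
VP_{m,n}=\sum_{j,k}c_{j,k}P_{m+j,n+k}\,,
\end{equation}
where a negative index $l$ is to be replaced by $-l-1$. In particular, $[V]_{m,n}$ does not depend on $m$ for $m\ge\hat M$, nor on $n$ for $n\ge\hat N$. So multiplication by $V$ has the norm
\[
\lambda=\max\{[V]_{m,n}:m\le\hat M,\ n\le\hat N\}\,.
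\]
Given $d_-<0$ and $d_+>1$, set $D=\Omega\hat M+\hat N$ and define the band
\[
\mathcal B=\{(m,n)\in\mathbb N^2:\ d_--D\le d\le d_++D\}\,.
\]
For $m\ge\hat M$ and $n\ge\hat N$ define also
\[
g(m,n)=3\sum_{j,k}|c_{j,k}|\,\rho_\tau^{2j}\rho_x^{2k}\,f(m+j,n+k)\,.
\]

\begin{lemma}\label{lem:H0}
For $(m,n)\notin\mathcal B$,
\begin{equation}\label{eq:outside}
[H_0]_{m,n}\le3\lambda\max\{\Phi_1(d_-,\Omega-d_-),\ \Phi_1(d_+,d_+)\}\,.
\end{equation}
For $m\ge\hat M$, $n\ge\hat N$ and $l\in\mathbb N$, we have $[H_0]_{m+8l,n+23l}\le g(m,n)$.
\end{lemma}

\begin{proof}
The indices in \eqref{eq:VP} differ from $m$ and $n$ by at most $\hat M$ and $\hat N$, also after negative indices are replaced. So their coordinate $d$ differs from that of $(m,n)$ by at most $D$. If $(m,n)\notin\mathcal B$, then Lemma~\ref{lem:mono}(i) or (ii) applies to all of them, which proves \eqref{eq:outside}.

If $m\ge\hat M$ and $n\ge\hat N$, no negative index occurs, and the triangle inequality gives $[H_0]_{m,n}\le g(m,n)$. By Lemma~\ref{lem:mono}(iii), $g$ does not increase under translation by $(8,23)$.
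\end{proof}

\section{Computer-assisted verification}\label{sec:verification}

\subsection{The finite checks}\label{sec:checks}

The band $\mathcal B$ has finitely many points with any given $m$, or with any given $n$. Hence only finitely many of its points lie outside the quadrant $m>\hat M$, $n>\hat N$. The points inside this quadrant form finitely many \emph{rays} $\{(m+8l,n+23l):l\in\mathbb N\}$, each starting at a point with $m\le\hat M+8$ or $n\le\hat N+23$.

For each $v=v^{(i)}$, the data and scripts of \cite{FM26} provide a rational polynomial $V$ of the form \eqref{eq:V}, numbers $d_-<0$ and $d_+>1$, and an operator $A$ that differs from $I$ by a finite rational matrix. Put
\[
\tilde H=I-(I-H_0)A\,,\qquad \sigma=\tfrac9{10}\,.
\]
The run reported in \cite[Section~4 and Appendix~A]{FM26} verifies the following in exact rational arithmetic.

\begin{enumerate}
\item[(C1)] Inequalities \eqref{eq:finite} and \eqref{eq:separation} hold.
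\item[(C2)] The right-hand side of \eqref{eq:outside} is at most $\sigma$.
\item[(C3)] Each ray contains a point at which $g<\sigma$.
\end{enumerate}
Remove from $\mathcal B$ the first such point of each ray and all later points of that ray. Call the remaining finite set $\mathcal S$.
\begin{enumerate}
\item[(C4)] We have $AP_{m,n}=P_{m,n}$ for $(m,n)\notin\mathcal S$, and
\[
\max\Big\{\sigma,\ \max_{(m,n)\in\mathcal S}[\tilde H]_{m,n}\Big\}+3f(3,9)\,\Vert A\Vert\,\Vert V-v^2\Vert\le Z\,.
\]
\end{enumerate}
Each quantity here is obtained from the data by finitely many rational operations and comparisons.

In the notation of \cite{FM26}, multiplication by $V$ is $\tilde\Lambda$ and $\mathcal S$ is $\mathcal S_{H_0}$. The band parameters $\eta$ and $\chi$ used there correspond to $d_-=\Omega/2-\eta$ and $d_+=\Omega(\chi+\frac12)$. By \eqref{eq:Phi}, the two values of $\Phi_1$ in \eqref{eq:outside} are then
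\[
\frac{3\eta^2+\eta-\Omega^2/4}{4(\eta^2-\Omega^2/4)((\eta+1)^2-\Omega^2/4)}\qquad\text{and}\qquad\frac1{\Omega^2(2\chi+1)^2-4}\,.
\]
These are the expressions from which $\eta$ and $\chi$ are chosen there, so the two bands coincide. Our constants $b,Y,a,Z$ are upward roundings of the fractions in \cite[Section~4.6]{FM26}. Inequality \eqref{eq:separation} is checked there with the larger radii $\varepsilon^{(i)}$.

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:bounds}]
In view of Lemma~\ref{lem:norm} and (C1), only the bound on $H$ remains. If $(m,n)\notin\mathcal S$, then $\tilde HP_{m,n}=H_0P_{m,n}$. Such a point lies either outside $\mathcal B$, or on a ray at or after a point where $g<\sigma$. Lemma~\ref{lem:H0} and (C2) give $[\tilde H]_{m,n}\le\sigma$ in both cases. So the first term in (C4) bounds $\Vert\tilde H\Vert$. By Lemma~\ref{lem:norm}, the second term bounds the norm of
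\[
H-\tilde H=3L^{-1}(V-v^2)A\,.
\]
Hence $\Vert H\Vert\le Z$.
\end{proof}

\appendix

\section{Existence without computer assistance}\label{sec:hand}

\subsection{Reduction to special frequencies}

\begin{proposition}\label{prop:hand}
Let $q\ge8$ be an integer, let $N\ge4$ be even, and put $\kappa=N+1/q$. For $\Omega=\kappa$, equation \eqref{eq:main} has a non-zero smooth solution satisfying \eqref{eq:sym}.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:hand}]
Infinitely many positive integers $\ell$ satisfy $(2p+1)\ell\equiv1\pmod{2q}$. They are odd, and $\kappa=\ell\Omega$ equals $N+1/q$ with $N$ even. For large $\ell$, let $w$ be given by the proposition. Then $w(\ell\tau,x)$ solves \eqref{eq:main} with frequency $\Omega$ and satisfies \eqref{eq:sym}.

In $L^2(\sin^2x\,\mathrm d\tau\,\mathrm dx)$, the functions with symmetries \eqref{eq:sym} have the orthogonal basis $Q_{m,n}$. At frequency $\kappa$ the corresponding eigenvalues of $L$ are $(j-k\kappa)(j+k\kappa)$, with $j>0$ even and $k>0$ odd. Their modulus is at least $\kappa/q$, because $q(j-k\kappa)$ is odd. Thus
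\[
\frac\kappa q\Vert w\Vert_{L^2}\le\Vert w^3\Vert_{L^2}\le\sup|w|^2\,\Vert w\Vert_{L^2}\,,
\]
and $\sup|w|\to\infty$ as $\ell\to\infty$.
\end{proof}

We now prove the proposition. The index $k$ runs over odd integers, $x$ and $y$ lie in $J=(0,\pi/2)$, and the circle $\mathbb T$ carries the measure $\mathrm d\tau/2\pi$. Constants $C$ depend only on $q$ and $N$.

\subsection{Green's function}

Put $u=w\sin x$ and $F=u^3/\sin^2x$, and denote their Fourier coefficients in $\tau$ by $u_k$ and $F_k$. We must solve $\kappa^2\partial_\tau^2u-\partial_x^2u=-F$ with Dirichlet conditions on $J$. In integral form this is
\begin{equation}\label{eq:integral}
u_k(x)=-\int_JG_k(x,y)F_k(y)\,\mathrm dy\,.
\end{equation}
The kernel $G_k$ is symmetric, and for $x\le y$
\begin{equation}\label{eq:G}
G_k(x,y)=\frac{\sin k\kappa x}{k\kappa}\,\frac{\sin k(\frac\pi{2q}-\kappa y)}{\sin\frac{k\pi}{2q}}
=\frac{\sin k\kappa x}{k\kappa}\sum_{j=0}^{q-1}\cos k\Big(\kappa y+\frac{j\pi}q\Big)\,.
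\end{equation}
The first form uses $\kappa\pi/2\equiv\pi/2q\pmod\pi$. The sum in the second telescopes after multiplication by $2\sin(k\pi/2q)$. It follows that
\begin{equation}\label{eq:Gbound}
|G_k|\le q\min\{x,y,1/|k|\}\,,\qquad|\partial_xG_k|\le q\,.
\end{equation}

\begin{lemma}\label{lem:Gamma}
Let $\Gamma(x,y)=(\sum_kG_k(x,y)^2)^{1/2}$. Then $\Gamma^2\le C\min\{x,y\}$. If $x,y\le\pi/(4q\kappa)$, then $\Gamma^2=\frac{\pi q}{4\kappa}\min\{x,y\}$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:Gbound}. Let $x\le y\le\pi/(4q\kappa)$ and $t_j=\kappa y+j\pi/q$. Write $\mathbf 1_t$ for the indicator of the arc $(t-\kappa x,t+\kappa x)$. By \eqref{eq:G}, the function
\[
\frac\pi{4\kappa}\sum_{j=0}^{q-1}\big(\mathbf 1_{t_j}+\mathbf 1_{-t_j}-\mathbf 1_{\pi+t_j}-\mathbf 1_{\pi-t_j}\big)
\]
has odd Fourier coefficients $G_k(x,y)$, and its even ones vanish. The $4q$ arcs are disjoint, so Parseval's identity gives $\Gamma^2=(\pi/4\kappa)^2\cdot4q\cdot\kappa x/\pi$.
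\end{proof}

\subsection{The truncated problem}

Write $U(x)=\Vert u(\cdot,x)\Vert_{L^4(\mathbb T)}$.

\begin{lemma}\label{lem:galerkin}
There is $\mu_*>\sqrt{\pi q/\kappa}$ with the following property. For every $M\ge3$ there is a real non-zero $u=\sum_{|k|\le M}u_ke^{\mathrm ik\tau}$, even in $\tau$, such that \eqref{eq:integral} holds for $|k|\le M$, the function $u/\sqrt x$ is bounded, and
\begin{equation}\label{eq:level}
\int_J\frac{U^4}{\sin^2x}\,\mathrm dx\le\mu_*^{-2}\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $T$ be the operator on $\mathbb T\times J$ with kernel
\[
-(\sin x\sin y)^{-1/2}\sum_{|k|\le M}G_k(x,y)e^{\mathrm ik(\tau-\tau')}\,.
\]
The kernel is real and symmetric, and it is bounded by \eqref{eq:Gbound}. So $T:L^{4/3}\to L^4$ is compact. It also preserves evenness in $\tau$. Hence $\langle T\psi,\psi\rangle$ attains a maximum $\mu$ over real even $\psi$ in the unit ball of $L^{4/3}$. We show below that $\mu\ge\mu_*$. A maximiser then has norm one and satisfies $T\psi=\mu\psi^{1/3}$, so it is bounded. The function $u=(\sin x/\mu)^{1/2}\psi^{1/3}$ has the required properties, and the integral in \eqref{eq:level} equals $\mu^{-2}$.

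To estimate $\mu$, take $\psi_0=(\cos\tau\sin Nx)^3(\sin x)^{-3/2}$. The functions $e_j=\sin jx/\sin x$ obey the product rule $e_je_l=e_{|j-l|+1}+e_{|j-l|+3}+\dots+e_{j+l-1}$. It gives
\[
\frac{\sin^3Nx}{\sin^2x}=\sum_j\gamma_j\sin jx\,,\qquad\gamma_j=\min\Big\{j,\frac{3N-j}2\Big\}\,,
\]
where $j$ is even and $0<j<3N$. Since $4\cos^3\tau=3\cos\tau+\cos3\tau$, we obtain
\[
\Vert\psi_0\Vert_{L^{4/3}}^2=\Big(\frac{3\pi N}{32}\Big)^{3/2},\qquad
\langle T\psi_0,\psi_0\rangle=\frac\pi{128}\sum_j\Big(\frac{9\gamma_j^2}{\kappa^2-j^2}+\frac{\gamma_j^2}{9\kappa^2-j^2}\Big)\,.
\]
The second fraction is positive. Dropping it, we get
\[
\mu\ge\frac\Sigma N\sqrt{\frac6{\pi N}}\,,\qquad\Sigma=\sum_j\frac{\gamma_j^2}{\kappa^2-j^2}\,.
\]
The $N/2$ terms of $\Sigma$ with $j\le N$ equal
\[
\frac{j^2}{\kappa^2-j^2}=\frac\kappa{2(\kappa-j)}-\frac34+\frac{\kappa-j}{4(\kappa+j)}\,.
\]
The $N/2$ terms with $N<j\le2N$ are at least
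\[
\frac{(3\kappa-j)^2}{4(\kappa^2-j^2)}=\frac\kappa{2(\kappa-j)}+\frac34-\frac{j-\kappa}{j+\kappa}\,,
\]
and here $(j-\kappa)/(j+\kappa)\le1/3$. For $j>2N$ we use $j^2-\kappa^2\ge3N^2$ and $\sum_{j>2N}\gamma_j^2\le N^3/24$. Altogether,
\[
\Sigma\ge\frac\kappa2\sum_{j\le2N}\frac1{\kappa-j}-\frac N6-\frac N{72}\,.
\]
In the order $j=N,N+2,N-2,N+4,\dots$, the last sum alternates with decreasing terms. So it is at least the sum of its first four terms, which is at least $q-\frac8{15}+\frac8{17}-\frac8{31}>q-\frac13$. Therefore
\[
\mu\ge\mu_*:=\Big(\frac q2-\frac{25}{72}\Big)\sqrt{\frac6{\pi N}}\,.
\]
Finally, $q/2-25/72>\pi\sqrt{q/6}$. For $q=8$ this reads $3.652\ldots>3.627\ldots$, and the ratio of the two sides increases with $q$. Hence $\mu_*>\sqrt{\pi q/N}>\sqrt{\pi q/\kappa}$.
\end{proof}

\subsection{Uniform bounds and passage to the limit}

\begin{proof}[Proof of Proposition~\ref{prop:hand}]
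Let $u$ be given by Lemma~\ref{lem:galerkin}. All constants below are independent of $M$.

\emph{Decay at the pole.} Young's inequality $L^2*L^{4/3}\subset L^4$ on $\mathbb T$ gives
\begin{equation}\label{eq:U}
U(x)\le\int_J\Gamma(x,y)\frac{U(y)^3}{\sin^2y}\,\mathrm dy\,.
\end{equation}
By H\"older's inequality, Lemma~\ref{lem:Gamma} and \eqref{eq:level}, this implies $U\le Cx^{1/4}$. Since $\mu_*>\sqrt{\pi q/\kappa}$, we can fix an irrational $\beta\in(\frac14,\frac13)$ close to $\frac14$ and a small $x_0\in(0,\pi/(4q\kappa)]$ such that
\[
\vartheta:=\frac{x_0}{\mu_*\sin x_0}\Big(\frac{\pi q}{8\kappa\beta(1-2\beta)}\Big)^{1/2}<1\,.
\]
The number $B=\sup_Jx^{-\beta}U(x)$ is finite, because $u/\sqrt x$ is bounded.

Let $x\le x_0$. The range $y\ge x_0$ contributes at most $Cx^{1/2}$ to \eqref{eq:U}. On the range $y\le x_0$ we apply the Cauchy--Schwarz inequality to $\Gamma U/\sin y$ and $U^2/\sin y$. Since
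\[
\int_0^\infty\min\{x,y\}\,y^{2\beta-2}\,\mathrm dy=\frac{x^{2\beta}}{2\beta(1-2\beta)}\,,
\]
Lemma~\ref{lem:Gamma} and \eqref{eq:level} bound this contribution by $\vartheta Bx^\beta$. For $x\ge x_0$ we already have $x^{-\beta}U\le C$. Thus $B\le\vartheta B+C$, and so $B\le C$.

Inserting $U\le Cx^\beta$ into \eqref{eq:U} gives $U\le Cx^{3\beta-1/2}$, as long as $\frac14<\beta<\frac13$. This step triples $\beta-\frac14$, so after finitely many steps the exponent exceeds $\frac13$. Consequently,
\[
\int_J\Vert F(\cdot,y)\Vert_{L^{4/3}}\,\mathrm dy=\int_J\frac{U^3}{\sin^2y}\,\mathrm dy\le C\,.
\]

\emph{Regularity in time.} Put $\xi_k=\int_J|F_k|\,\mathrm dy$ and $\zeta_k=|k|^{-3/5}\xi_k$. The Hausdorff--Young and Minkowski inequalities give $\Vert\xi\Vert_{\ell^4}\le C$. By \eqref{eq:Gbound}, $|u_k(x)|\le qx^{2/5}\zeta_k$. Since $y^{6/5-2}$ is integrable on $J$,
\begin{equation}\label{eq:conv}
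\xi\le C\,\zeta*\zeta*\zeta\,.
\end{equation}
The H\"older and Young inequalities now bound, in turn, $\zeta$ in $\ell^{6/5}$, $\xi$ in $\ell^2$, and $\zeta$ in $\ell^1$. For $t\ge0$, inequality \eqref{eq:conv} and $|k_1+k_2+k_3|\le3|k_1k_2k_3|$ give
\begin{equation}\label{eq:moments}
\sum_k|k|^{t+3/5}\zeta_k=\sum_k|k|^t\xi_k\le C\,3^t\Big(\sum_k|k|^t\zeta_k\Big)^3.
\end{equation}
By induction, all these sums are bounded uniformly in $M$. Also, the case $t=0$ gives $\Vert\xi\Vert_{\ell^1}\le C\Vert\xi\Vert_{\ell^1}^3$. As $u\ne0$, the norm $\Vert\xi\Vert_{\ell^1}$ is bounded away from zero.

\emph{The limit.} By \eqref{eq:Gbound}, $|u_k'|\le q\xi_k$. So each $\partial_\tau^ju$ is Lipschitz uniformly in $M$, and it vanishes at both ends of $J$. Along a subsequence $M\to\infty$, the functions $u$ and all their $\tau$-derivatives converge uniformly, and $F$ converges boundedly. The limit satisfies \eqref{eq:integral} for every $k$. It is non-zero, since otherwise each $\xi_k$ would tend to zero, and the bounds \eqref{eq:moments} would force $\Vert\xi\Vert_{\ell^1}\to0$.

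Extend the limit oddly across $x=\pi/2$ and put $w=u/\sin x$. Then $w$ satisfies \eqref{eq:sym}, and every $\partial_\tau^jw$ is bounded. Away from the poles,
\[
(1-\Delta_{\mathbb S^3})\,\partial_\tau^jw=-\partial_\tau^j\big(\kappa^2\partial_\tau^2w+w^3\big)\,,\qquad j\in\mathbb N\,.
\]
Isolated points are removable for bounded solutions, so these equations hold on all of $\mathbb S^3$. Elliptic regularity, applied inductively to all $j$ at once, shows that $w$ is smooth.
\end{proof}

\section*{Statements}

\noindent\textbf{Data availability.} No new data were produced. The data, scripts and logs behind (C1)--(C4) are those of \cite{FM26}, deposited by its authors at \url{https://github.com/mmal/conformal-wave-cap}.

\begin{thebibliography}{BCN80}

\bibitem[AK17]{AK17} G.~Arioli and H.~Koch, Families of periodic solutions for some Hamiltonian PDEs, \emph{SIAM J. Appl. Dyn. Syst.} 16 (2017), 1--15.

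\bibitem[BLS24]{BLS24} M.~Berti, B.~Langella and D.~Silimbani, Time-periodic solutions of completely resonant Klein--Gordon equations on $\mathbb S^3$, \emph{Ann. Inst. H. Poincar\'e C} (2024), doi:10.4171/aihpc/125.

\bibitem[BCN80]{BCN80} H.~Brezis, J.-M.~Coron and L.~Nirenberg, Free vibrations for a nonlinear wave equation and a theorem of P.~Rabinowitz, \emph{Comm. Pure Appl. Math.} 33 (1980), 667--684.

\bibitem[BN83]{BN83} H.~Brezis and L.~Nirenberg, Positive solutions of nonlinear elliptic equations involving critical Sobolev exponents, \emph{Comm. Pure Appl. Math.} 36 (1983), 437--477.

\bibitem[CS24]{CS24} A.~Chatzikaleas and J.~Smulevici, Nonlinear periodic waves on the Einstein cylinder, \emph{Anal. PDE} 17 (2024), 2311--2378.

\bibitem[Cor83]{Cor83} J.-M.~Coron, Periodic solutions of a nonlinear wave equation without assumption of monotonicity, \emph{Math. Ann.} 262 (1983), 273--285.

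\bibitem[FM25a]{FM25a} F.~Ficek and M.~Maliborski, Complex structure of time-periodic solutions decoded in Poincar\'e--Lindstedt series: the cubic conformal wave equation on $\mathbb S^3$, \emph{Physica D} 481 (2025), 134864.

\bibitem[FM25b]{FM25b} F.~Ficek and M.~Maliborski, New class of time-periodic solutions to the 1D cubic wave equation, arXiv:2506.10839.

\bibitem[FM26]{FM26} F.~Ficek and M.~Maliborski, New time-periodic solutions to the cubic conformal wave equation on $\mathbb S^3$: I Spherical symmetry, arXiv:2610.32600.

\bibitem[Kim09]{Kim09} J.~Kim, Infinitely many periodic solutions of nonlinear wave equations on $S^n$, \emph{Electron. J. Differ. Equ. Conf.} 17 (2009), 95--105.

\bibitem[MS20]{MS20} R.~Mandel and D.~Scheider, Variational methods for breather solutions of nonlinear wave equations, arXiv:2009.02028.

\bibitem[Sil24]{Sil24} D.~Silimbani, Massive Cantor families of periodic solutions of resonant Klein--Gordon equation on $\mathbb S^3$, arXiv:2409.14845.

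\bibitem[Zho87]{Zho87} Z.~Zhou, The existence of periodic solutions of nonlinear wave equations on $S^n$, \emph{Comm. Partial Differential Equations} 12 (1987), 829--882.

\end{thebibliography}

\end{document}
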